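\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\ext}{\mathsf{\Lambda}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\head}[1]{\par\bigskip\medskip\noindent{\bf\boldmath #1}\par\nobreak\smallskip}
\newenvironment{stat}[1]{\par\medskip\noindent{\bf #1}.--\ \itshape}{\par\smallskip}
\newenvironment{pf}{\par\noindent{\it Proof}\,:\ }{\unskip\nobreak\quad\rule{4pt}{4pt}\par\medskip}

\begin{document}

\begin{center}
{\large\bf A direct proof of Beauville's theorem on reducible theta divisors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{Introduction}

Let $C$ be a smooth complex projective curve of genus $g$, and $E$ a vector
bundle on $C$ whose slope $\mu$ is an integer. Consider the line bundles $\xi$
of degree $g-1-\mu$ such that $H^0(E\otimes\xi)\neq0$. Unless they fill the
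whole Picard variety, they form the support of a determinantal divisor
$\Theta_E$, and one says that $E$ {\it admits a theta divisor}. Such a bundle
is semi-stable, and it is stable if $\Theta_E$ is integral.

Beauville [B1] showed that the converse of the last assertion fails on every
non-hyperelliptic curve. For a globally generated line bundle $L$, write $M_L$
for the kernel of the evaluation map $H^0(L)\otimes\cO_C\to L$. His result is
the following.

\begin{stat}{Theorem}
Suppose that $C$ is not hyperelliptic and that $L$ is a general line bundle of
degree $2g$. Then for $1\le p\le g-1$ the bundle $\ext^pM_L$ is stable, it
admits a theta divisor, and this divisor is reducible.
\end{stat}

The proof in [B1] specializes $L$ to $K(x+y)$, where $K$ is the canonical
bundle. This reduces both the existence of the theta divisor and the stability
of the exterior powers to the theorem of Farkas, Musta\c{t}\u{a} and Popa on the
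theta divisor of $\ext^pM_K$ [F-M-P]. Most of the difficulty lies in that
theorem, which rests on divisor class computations on a moduli space of pointed
curves; the problem of proving it directly is raised in [B2], (2.5). For the
stability of $M_L$ itself, [B1] uses the normal generation theorem of Green and
Lazarsfeld [G-L].

In this note we give a proof which needs neither of these results, and uses no
specialization and no cohomology class. The main point is a vanishing statement
(Proposition~1), obtained by computing the cohomology of one line bundle on
$C^p\times C^{p-1}$ through the two projections. The Theorem is proved in
sections I and II, in a sharper form: the theta divisor exists for {\it every}
$L$ of degree $2g$, and stability holds for every {\it very ample} $L$.
Section III, which is not needed for the Theorem, recovers the exact formula of
[B1] for the theta divisor, as well as the theorem of [F-M-P] just mentioned.

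Several ingredients are borrowed. The passage from $C$ to $C^p$ is a weak form
of Voisin's description of Koszul cohomology [V], as used for curves by Ein and
Lazarsfeld [E-L]. The sections in Lemma~1 come from Lazarsfeld [L], and serve in
[B1] to exhibit the two components. The use of Clifford's theorem for stability
goes back to Paranjape and Ramanan [P-R], and the reduction of stability to
indecomposability is taken from [B1]. Proposition~1 and the proof of
indecomposability are, as far as we know, new.

\head{Notation}

From now on $C$ is not hyperelliptic, so that $g\ge3$. We write $J^d$ for the
variety of line bundles of degree $d$, and $C_d\subset J^d$ for the subvariety
of effective ones. The letter $L$ always denotes a globally generated line
bundle, and $E_L:=M_L^*$. Duality preserves stability and transforms theta
divisors by $\xi\mapsto K\otimes\xi^{-1}$, so we may prove the Theorem for
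$\ext^pE_L$. If $\deg L=2g$, the bundle $E_L$ has rank $g$ and determinant $L$;
hence $\ext^pE_L$ has slope $2p$, and
\[
\ext^pE_L\cong\ext^{g-p}M_L\otimes L\ . \tag{1}
\]

For $x=(x_1,\dots,x_p)$ in the cartesian product $C^p$ we put
$D_x=x_1+\dots+x_p$. Let $\Delta_{ij}\subset C^p$ be the divisor $x_i=x_j$, and
$\Delta=\sum_{i<j}\Delta_{ij}$. On $C^p\times C$, with last coordinate $y$, let
$\cD_i$ be the divisor $y=x_i$, let $\cD=\sum\cD_i$, and let $\pi$ be the
projection to $C^p$. A line bundle $B$ on $C$ is pulled back to $C^p\times C$
through the last factor, and we put
\[
F_B:=\pi_*\bigl(B(-\cD)\bigr)\ .
\]
This is a torsion-free sheaf on $C^p$, with general fibre $H^0(B(-D_x))$.

\head{I. The theta divisor of $\ext^pE_L$}

Let $B$ be a line bundle on $C$ and $p\ge1$. Since $\ext^pM_L$ is contained in
$H^0(L)^{\otimes p}\otimes\cO_C$, a section of $\ext^pM_L\otimes B$ can be seen
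as a section $s(x_1,\dots,x_p,y)$ of $L^{\boxtimes p}\boxtimes B$ on
$C^p\times C$. It vanishes on $\Delta\times C$ because it is alternating in the
$x_i$, and on $\cD$ because the fibre of $M_L$ at $y$ is $H^0(L(-y))$. Applying
$\pi_*$ we get an injection
\[
H^0(C,\ext^pM_L\otimes B)\ \hookrightarrow\
H^0\bigl(C^p,L^{\boxtimes p}(-\Delta)\otimes F_B\bigr)\ . \tag{2}
\]

Suppose that $h^0(B)=p+m$ with $m\ge1$, and let $U\subset C^p$ be the open set
where $h^0(B(-D_x))=m$. On $U$ we have an exact sequence of vector bundles
\[
0\to F_B\longrightarrow H^0(B)\otimes\cO_U\longrightarrow\pi_*(B_{|\cD})\to0\ .
\]
The subsheaves $B(-\cD_1-\dots-\cD_j)$ of $B$ induce a filtration of
$\pi_*(B_{|\cD})$ with quotients $\mathrm{pr}_j^*B(-\sum_{i<j}\Delta_{ij})$ for
$1\le j\le p$. Hence $\det F_B^*\cong B^{\boxtimes p}(-\Delta)$ on $U$. As $F_B$
has rank $m$, we obtain
\[
L^{\boxtimes p}(-\Delta)\otimes F_B\ \cong\
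(L\otimes B^{-1})^{\boxtimes p}\otimes\ext^{m-1}F_B^*
\qquad\text{on }U\ . \tag{3}
\]

\begin{stat}{Proposition 1}
Let $\xi\in J^{g-1-2p}$, and put $\eta=\xi\otimes L\otimes K^{-1}$. Assume that

{\rm(i)} $H^0(\xi(D))=0$ for every effective divisor $D$ of degree $p$;

{\rm(ii)} $H^0(\eta(D))=0$ for every effective divisor $D$ of degree $p-1$.

\noindent Then $H^1(\ext^pE_L\otimes\xi)=0$.
\end{stat}

\begin{pf}
Put $B=K\otimes\xi^{-1}$, so that $\eta=L\otimes B^{-1}$. By Serre duality we
must prove that $H^0(\ext^pM_L\otimes B)=0$. By (i) the line bundles $B(-D_x)$,
and therefore $B$, are non-special. Thus $h^0(B)=2p$ and $h^0(B(-D_x))=p$ for
all $x$; that is, $m=p$ and $U=C^p$. In view of (2) and (3), it is enough to
show that
\[
H^0\bigl(C^p,\ \eta^{\boxtimes p}\otimes(F_B^*)^{\otimes(p-1)}\bigr)=0\ . \tag{4}
\]
For $p=1$ this is (ii). For $p\ge2$, consider on $C^p\times C^{p-1}$, with
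coordinates $(x_i)$ and $(y_j)$, the line bundle
\[
\cN=\bigl(\eta^{\boxtimes p}\boxtimes\xi^{\boxtimes(p-1)}\bigr)
\Bigl(\sum_{i,j}\{x_i=y_j\}\Bigr)\ .
\]
We compute $H^{p-1}(\cN)$ using the projections $u$ onto $C^p$ and $v$ onto
$C^{p-1}$.

By (i) we have $\pi_*(\xi(\cD))=0$, and by relative duality
$R^1\pi_*(\xi(\cD))$ is the vector bundle $F_B^*$. Now $u$ is the fibre product
over $C^p$ of $p-1$ copies of $\pi$, and $\cN$ is the tensor product of
$u^*\eta^{\boxtimes p}$ and of the $p-1$ corresponding pull-backs of $\xi(\cD)$.
The K\"unneth formula gives
\[
R^{p-1}u_*\cN\cong\eta^{\boxtimes p}\otimes(F_B^*)^{\otimes(p-1)}\ ,\qquad
R^iu_*\cN=0\quad\text{for }i\neq p-1\ .
\]
So the space in (4) is $H^{p-1}(\cN)$.

On the other hand, the restriction of $\cN$ to the fibre of $v$ over
$(y_1,\dots,y_{p-1})$ is $\eta(y_1+\dots+y_{p-1})^{\boxtimes p}$. By (ii) and
the K\"unneth formula, it has no cohomology in degree $<p$. Therefore
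$R^iv_*\cN=0$ for $i<p$, and $H^{p-1}(\cN)=0$.
\end{pf}

In the opposite direction, sections are provided by the following lemma.

\begin{stat}{Lemma 1}
If $Q$ is a non-zero quotient bundle of $\ext^pE_L$, then $H^0(Q(-D))\neq0$ for
every effective divisor $D$ of degree $p$.
\end{stat}

\begin{pf}
Evaluation at a point $z\in C$ is an element $e_z$ of $H^0(L)^*$, defined up to
a scalar, and the section of $E_L$ that it induces vanishes at $z$. Hence for
$x\in C^p$ the element $e_{x_1}\wedge\dots\wedge e_{x_p}$ induces a section of
$Q(-D_x)$. When $x$ runs over a non-empty open subset of $C^p$, these elements
span $\ext^pH^0(L)^*$: indeed an element of $\ext^pH^0(L)$ orthogonal to them is
a section of $L^{\boxtimes p}$ which vanishes on that subset. Since
$\ext^pH^0(L)^*$ generates $Q$, one of them has a non-zero image in $H^0(Q)$.
The closed set of points $x$ with $H^0(Q(-D_x))\neq0$ is therefore dense, so it
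is all of $C^p$.
\end{pf}

\begin{stat}{Proposition 2}
Let $L$ be any line bundle of degree $2g$, and $1\le p\le g-1$. Then $\ext^pE_L$
admits a theta divisor, whose support is the union of
\[
X_p:=C_{g-p-1}-C_p\qquad\text{and}\qquad
Y_p:=C_{g-p}-C_{p-1}+K\otimes L^{-1}\ .
\]
For $L$ general this divisor is reducible.
\end{stat}

\begin{pf}
Let $\xi\in J^{g-1-2p}$, so that $\chi(\ext^pE_L\otimes\xi)=0$. Conditions (i)
and (ii) mean $\xi\notin X_p$ and $\xi\notin Y_p$ respectively. So
$H^0(\ext^pE_L\otimes\xi)$ vanishes for $\xi\notin X_p\cup Y_p$, by
Proposition~1. It does not vanish for $\xi\in X_p$, by Lemma~1. If $\xi\in Y_p$,
then $\xi':=K\otimes L^{-1}\otimes\xi^{-1}$ belongs to $X_{g-p}$, and (1), Serre
duality and Lemma~1 give
\[
h^0(\ext^pE_L\otimes\xi)=h^1(\ext^pE_L\otimes\xi)
=h^0(\ext^{g-p}E_L\otimes\xi')\neq0\ .
\]
The varieties $X_p$ and $Y_p$ are irreducible of dimension $\le g-1$, so the
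theta divisor exists and has the stated support. When $L$ varies, $X_p$ stays
fixed while $Y_p$ runs through all its translates. Thus for $L$ general neither
contains the other.
\end{pf}

\head{II. The stability of $\ext^pE_L$}

We will use three classical results; for the first two see [A-C-G-H], III.1.

\smallskip
$\bullet$ {\it Clifford's theorem}: a special effective line bundle $B$
satisfies $h^0(B)\le\frac12\deg B+1$. Since $C$ is not hyperelliptic, equality
holds only for $\cO_C$ and $K$.

$\bullet$ {\it The general position theorem}, in the following form: if $A$ is
very ample with $h^0(A)=n+1$, and $G$ is a general effective divisor of degree
$n-1$, then $|A(-G)|$ is a base-point free pencil.

$\bullet$ {\it The Narasimhan--Seshadri theorem} [N-S]: the stable bundles of
degree $0$ are those defined by irreducible unitary representations of
$\pi_1(C)$. Consequently the exterior powers of a stable bundle of integral
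slope are direct sums of stable bundles.

\smallskip
The rest comes from (2) and (3), in the cases where $F_B$ has rank $0$ or $1$.
Part a) below is a case of Green's vanishing theorem ([G], 3.a.1).

\begin{stat}{Lemma 2}
Let $B$ be a line bundle on $C$, and $q\ge1$.

{\rm a)} If $h^0(B)\le q$, then $H^0(\ext^qM_L\otimes B)=0$.

{\rm b)} If $h^0(B)=q+1$, and $|B(-G)|$ is a base-point free pencil for some
effective divisor $G$ of degree $q-1$, then
$h^0(\ext^qM_L\otimes B)\le h^0(L\otimes B^{-1})^q$.
\end{stat}

\begin{pf}
We work on $C^q$. In case a) the sheaf $F_B$ is torsion-free of rank $0$, hence
zero, and we apply (2).

In case b) we have $m=1$. The closed set $Z=C^q\smallsetminus U$ contains no
point $x$ with $D_x\ge G$, so none of the $q$ projections $Z\to C^{q-1}$ is
surjective. But an irreducible hypersurface of $C^q$ is mapped onto $C^{q-1}$ by
at least one projection, since its tangent space at a smooth point cannot
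contain all the coordinate directions. Therefore $Z$ has codimension $\ge2$. As
$F_B$ is torsion-free, (2) and (3) embed $H^0(\ext^qM_L\otimes B)$ into
$H^0(U,(L\otimes B^{-1})^{\boxtimes q})$, which by Hartogs' theorem is
$H^0(L\otimes B^{-1})^{\otimes q}$.
\end{pf}

By Riemann--Roch, a line bundle $L$ of degree $2g$ is very ample if and only if
$H^0(L\otimes K^{-1})=0$. Since $g\ge3$, this holds for $L$ general. The next
result thus completes the proof of the Theorem.

\begin{stat}{Proposition 3}
If $L$ is very ample of degree $2g$, then $\ext^pE_L$ is stable for
$1\le p\le g-1$.
\end{stat}

\begin{pf}
We begin with $p=1$. If $E_L$ is not stable, it has a quotient bundle of rank
$r$, with $1\le r\le g-1$, whose determinant $B$ has degree $\le2r$. The
surjection $\ext^rE_L\to B$ is a non-zero section of $\ext^rM_L\otimes B$, so
$h^0(B)\ge r+1$ by Lemma 2\,a). Since $\chi(B)\le2r+1-g\le r$, the bundle $B$ is
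special, and Clifford's theorem forces $B=K$ and $r=g-1$. By the general
position theorem Lemma 2\,b) applies to $K$, and gives
$H^0(L\otimes K^{-1})\neq0$. This contradicts the very ampleness of $L$.

So $E_L$ is stable, and $\ext^pE_L$ is a direct sum of stable bundles
$Q_1,\dots,Q_k$. Choose general points $x_1,\dots,x_{g-1}$ of $C$, and put
$D=x_1+\dots+x_p$. By Lemma~1 each $Q_i(-D)$ has a non-zero section. By the
general position theorem for $L$, Lemma 2\,b) applies with $B=L(-D)$, $q=g-p$
and $G=x_{p+1}+\dots+x_{g-1}$. Using (1) we find
\[
k\ \le\ h^0\bigl(\ext^pE_L(-D)\bigr)\ =\
h^0\bigl(\ext^{g-p}M_L\otimes L(-D)\bigr)\ \le\ h^0(\cO_C(D))^{g-p}\ =\ 1\ .
\]
Hence $\ext^pE_L$ is stable.
\end{pf}

\noindent{\it Remark}.-- The hypothesis on $L$ is necessary. If $L=K(x+y)$, the
inclusion $H^0(K)\subset H^0(L)$ makes $\ext^pM_K$ a proper sub-bundle of
$\ext^pM_L$, of the same slope $-2p$.

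\head{III. Multiplicities, and the canonical bundle}

To pass from the support of the theta divisor to the divisor itself we compare
cohomology classes, as in [B1]. Recall that the theta divisor of a bundle of
rank $r$ has class $r\theta$, where $\theta$ is the class of $C_{g-1}$.

\begin{stat}{Corollary}
Let $1\le p\le g-1$. We have the equalities of divisors
\[
\Theta_{\ext^pE_L}=X_p+Y_p\quad\text{for every }L\in J^{2g}\ ,\qquad
\Theta_{\ext^pE_K}=X_p\ .
\]
\end{stat}

The first is the formula of [B1], proved there for $L$ general when $p\ge2$. The
second is the theorem of [F-M-P].

\smallskip
\begin{pf}
By Lemma~3 below, $X_p$ and $Y_p$ are prime divisors of classes
$\binom{g-1}{p}\theta$ and $\binom{g-1}{p-1}\theta$. These add up to the class
$\binom gp\theta$ of $\Theta_{\ext^pE_L}$, so the first equality follows from
Proposition~2, whether or not $X_p$ and $Y_p$ are distinct. For $L=K$ we have
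$\eta=\xi$ in Proposition~1, so that (i) implies (ii). Together with Lemma~1,
this shows that $\ext^pE_K$ has a theta divisor with support $X_p$. Its class is
$\binom{g-1}{p}\theta$, whence the second equality.
\end{pf}

The lemma we have used is known ([F-M-P], Prop.~3.7); we include a proof for
completeness.

\begin{stat}{Lemma 3}
If $a,b\ge0$ and $a+b=g-1$, then $C_a-C_b$ is a divisor of class
$\binom{g-1}{a}\theta$.
\end{stat}

\begin{pf}
On the product $C^{(a)}\times C^{(b)}$ of symmetric powers, consider the maps
$\sigma:(D,D')\mapsto\cO_C(D+D')$ and $\delta:(D,D')\mapsto\cO_C(D-D')$. They
push the fundamental class to the same class, because $-1$ acts trivially on the
even homology of the Jacobian. This class is $\binom{g-1}{a}\theta$, since
$\sigma$ has degree $\binom{g-1}{a}$ onto $C_{g-1}$.

It remains to see that $\delta$ is generically injective. Suppose that $D$ and
$D'$ have disjoint supports, and that $\delta(D,D')=\delta(G,G')$ with
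$(G,G')\neq(D,D')$. Then $D+G'$ and $G+D'$ are distinct, linearly equivalent
divisors of degree $g-1$, and they determine $(D,D')$ up to finitely many
choices. By Martens' theorem ([A-C-G-H], IV.5.1), the complete linear systems of
degree $g-1$ and dimension $r\ge1$ on the non-hyperelliptic curve $C$ depend on
at most $g-2-2r$ parameters. So the pairs $(D+G',G+D')$, and with them the pairs
$(D,D')$ in question, depend on at most $g-2$ parameters.
\end{pf}

\bigskip
\begin{center}REFERENCES\end{center}
\begin{list}{}{\setlength{\leftmargin}{2.3cm}\setlength{\labelwidth}{2.1cm}%
\setlength{\itemsep}{0pt}\renewcommand{\makelabel}[1]{[#1]\hfil}}
\item[A-C-G-H] {\sc E. Arbarello, M. Cornalba, P. Griffiths, J. Harris}:
{\sl Geometry of algebraic curves}, vol.~I. Grundlehren Math. Wiss. {\bf 267},
Springer (1985).
\item[B1] {\sc A. Beauville}: {\sl Some stable vector bundles with reducible
theta divisor}. Manuscripta Math. {\bf 110} (2003), 343--349;
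arXiv {\tt math/0209089}.
\item[B2] {\sc A. Beauville}: {\sl Vector bundles on curves and theta
functions}. Adv. Stud. Pure Math. {\bf 45} (2006), 145--156;
arXiv {\tt math/0502179}.
\item[E-L] {\sc L. Ein, R. Lazarsfeld}: {\sl The gonality conjecture on syzygies
of algebraic curves of large degree}. Publ. Math. IH\'ES {\bf 122} (2015),
301--313.
\item[F-M-P] {\sc G. Farkas, M. Musta\c{t}\u{a}, M. Popa}: {\sl Divisors on
$\mathcal{M}_{g,g+1}$ and the Minimal Resolution Conjecture for points on
canonical curves}. Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 36} (2003), 553--581.
\item[G] {\sc M. Green}: {\sl Koszul cohomology and the geometry of projective
varieties}. J. Differential Geom. {\bf 19} (1984), 125--171.
\item[G-L] {\sc M. Green, R. Lazarsfeld}: {\sl On the projective normality of
complete linear series on an algebraic curve}. Invent. Math. {\bf 83} (1986),
73--90.
\item[L] {\sc R. Lazarsfeld}: {\sl A sampling of vector bundle techniques in the
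study of linear series}. Lectures on Riemann Surfaces, 500--559, World
Scientific (1989).
\item[N-S] {\sc M.S. Narasimhan, C.S. Seshadri}: {\sl Stable and unitary vector
bundles on a compact Riemann surface}. Ann. of Math. {\bf 82} (1965), 540--567.
\item[P-R] {\sc K. Paranjape, S. Ramanan}: {\sl On the canonical ring of a
curve}. Algebraic geometry and commutative algebra, vol.~II, 503--516,
Kinokuniya (1988).
\item[V] {\sc C. Voisin}: {\sl Green's generic syzygy conjecture for curves of
even genus lying on a K3 surface}. J. Eur. Math. Soc. {\bf 4} (2002), 363--404.
\end{list}

\end{document}
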